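# The accessibility of Kauffman's NK fitness landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting probability that the global maximum of an NK landscape can be reached from its antipode by a shortest path along which fitness increases. We treat random neighbourhoods, bounded fitness contributions and all $K\ge C\log N$. If $K/N\to\alpha\in(0,1)$, the limit is $\Phi\big(\sqrt{(2-\alpha)/\alpha}\,\Phi^{-1}(1-\alpha)\big)$. It is $1$ if $\alpha=0$ and $0$ if $\alpha=1$. For $\alpha>0$ we also find the sharp threshold in the starting fitness and the exponential growth rate of the number of accessible paths.

## 1. Introduction

### The model

A genotype is a subset $\sigma$ of the set of loci $[N]$. In the NK model [KW], each $i\in[N]$ has a neighbourhood $B_i$, consisting of $i$ and $K$ other loci chosen uniformly, independently for different $i$. *Table* $i$ contains one *entry* $g_i(\tau)$ for each $\tau\subset B_i$, and all entries are i.i.d. with law $\mu$. The fitness and the normalised fitness are
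$$F(\sigma)=\sum_{i=1}^N g_i(\sigma\cap B_i),\qquad f=F/\sqrt N .$$
We assume that $\mu$ has bounded support and a bounded density. This includes Kauffman's choice, the uniform law. After an affine change, $\mu$ has mean $0$, variance $1$ and support in $[-L,L]$.

A *path* always means a shortest path in the hypercube. It is *accessible* if $F$ increases strictly along it. Let $\Theta$ be the number of accessible paths from the antipode of the global maximum to the global maximum. The probability $\mathbb P(\Theta\ge1)$ is the standard measure of accessibility of a landscape [FKVK].

### Previous results

For $K=N-1$ the fitness values are independent. In this House of Cards model, Hegarty and Martinsson [HM] proved $\mathbb P(\Theta\ge1)\sim(\log N)/N$. Berestycki, Brunet and Shi [BBS1] found the limit law of $\Theta/N$ when the starting fitness is very low. Later work treats paths with back steps [BBS2, Ma, Li] and larger alphabets [SK2], again with independent fitness values.

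The NK model interpolates between this case and an additive landscape, and much less is known about it. For fixed $K\ge1$, accessibility tends to zero [HSFK]; see [SK1] for block neighbourhoods and [SBKD] for a recent survey. For fixed $K/N$, simulations with Gaussian entries led Franke and Krug [FK] to suggest that accessible paths exist "with high probability (possibly with probability 1)". In that regime, Chen and Tang [CT] determined the maximal fitness for adjacent neighbourhoods and Gaussian entries. The paths they study make macroscopic jumps and need not be monotone. I know of no earlier theorem giving accessible paths with probability bounded away from zero in the NK model with $K\geq 1$.

### New results

Let $\Phi$ be the standard normal distribution function. For $\alpha\in(0,1]$ put
$$\kappa=\kappa_\alpha=\sqrt{\frac{\alpha}{2-\alpha}},\qquad \Lambda_\alpha(a,b)=\frac{\Phi(\kappa b)-\Phi(\kappa a)}{\alpha}.$$

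**Theorem 1.** *There is $C_0=C_0(\mu)$ such that, if $K\ge C_0\log N$ and $K/N\to\alpha_\infty\in[0,1]$, then $\mathbb P(\Theta\ge1)\to\mathcal A(\alpha_\infty)$, where*
$$\mathcal A(\alpha)=\Phi\Big(\sqrt{\tfrac{2-\alpha}{\alpha}}\;\Phi^{-1}(1-\alpha)\Big),\qquad \mathcal A(0)=1,\quad \mathcal A(1)=0 .$$
*If $\alpha_\infty>0$, then $\Theta^{1/N}$ converges in law to $\Lambda\mathbf 1\{\Lambda>1\}$, where $\Lambda=\Lambda_{\alpha_\infty}(G,\infty)$ and $G$ is standard normal.*

For example, $\mathcal A(1/4)\approx0.96$, $\mathcal A(1/2)=1/2$ and $\mathcal A(3/4)\approx0.19$. Accessibility tends to one throughout $C_0\log N\le K=o(N)$, in contrast to both fixed $K$ and $K=N-1$. The variable $G$ is the fitness of the antipode, and the formula comes from a sharp threshold.

**Theorem 2.** *Let $K/N\to\alpha_\infty>0$. Condition on any values of the entries $g_i(\emptyset)$ and $g_i(B_i)$ for which $f(\emptyset)\to a\in\mathbb R$ and $f([N])\to b\in(a,\infty]$. Let $\Theta_0$ be the number of accessible paths from $\emptyset$ to $[N]$.*

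- *If $\Lambda_{\alpha_\infty}(a,b)<1$, then $\mathbb P(\Theta_0=0)\to1$.*
- *If $\Lambda_{\alpha_\infty}(a,b)>1$, then $\Theta_0^{1/N}\to\Lambda_{\alpha_\infty}(a,b)$ in probability.*

We make no claim for $K<C_0\log N$ or for Gaussian entries. When $K\asymp N$, a single Gaussian entry can be of order $\sqrt N$, which our upper bound does not allow.

### Outline

Section 3 removes the conditioning on the global maximum. Section 4 treats $K+1\ge N/\log^3N$. There we compare the fitness along *every* path with a Gaussian autoregressive sequence, accurately enough to estimate events of probability about $1/N!$. A second moment bound then gives paths with probability at least $\exp(-N^{0.9})$, and we construct many more independent trials than are needed to compensate. Decomposing pairs of paths into arcs and using several subcubes are ideas from [FP, HM]. Section 5 treats smaller $K$, using a walk that takes very small uphill steps.

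## 2. Preliminaries

Throughout, $N$ is large and
$$k=K+1\ge C_0\log N,\quad \alpha=\frac kN,\quad \rho=1-\alpha,\quad \alpha'=\frac{k-1}{N-1},\quad w=\lceil5\alpha^{-1}\log k\rceil .$$
Let $R_j=\{i:j\in B_i\}$, and write $\sigma+j$ for $\sigma\cup\{j\}$. The genotype $\sigma$ *uses* the entries $(i,\sigma\cap B_i)$. The entries used by $[N]$ are the *top* entries.

Entries on which we have conditioned are *frozen*. The others are *free*, and are i.i.d. with law $\mu$. Positive constants $c,C$ may depend on $\mu$ and on other fixed parameters. "Whp" means with probability tending to one.

Let $p_n$ be the density of $n^{-1/2}$ times a sum of $n$ free entries, and let $\varphi$ be the standard normal density. Richter's local limit theorem [Ri] gives, for large $n$,
$$p_n(z)=\varphi(z)\exp\big(O((1+|z|^3)/\sqrt n)\big),\qquad |z|\le n^{1/6}. \tag{1}$$
We also have, for all $n$ and $z$,
$$p_n(z)\le Ce^{-cz^2}. \tag{2}$$
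Indeed, the $p_n$ are uniformly bounded by the classical local limit theorem. Split the sum into two halves. One of them carries at least half of the total, and Hoeffding's inequality applies to it.

**Lemma 1.** *Whp the neighbourhoods have the following properties.*

(a) *$k/2\le|R_j|\le2k$ for all $j$, and the matrix $A_{ij}=\mathbf 1\{j\in B_i\}$ satisfies $\|A-\alpha\mathbf 1\mathbf 1^{T}\|\le C\sqrt k$.*

(b) *Every set of $w$ loci meets all but at most $w$ of the $B_i$.*

(c) *If $k\ge N/\log^3N$, every set of $d\le w$ loci is disjoint from $\rho^dN+O(N^{2/3})$ of the $B_i$. Every set of $d\le4$ loci is contained in $\alpha^dN+O(N^{2/3})$ of them.*

*Proof.* The degree bounds follow from Chernoff's inequality. Part (c) follows from Hoeffding's inequality, a union bound and inclusion–exclusion, since there $w\le6\log^4N$. The probability that (b) fails is at most $\binom Nw^2(1-\alpha')^{w^2}\le k^{2w}k^{-4w}$.

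For the norm bound we may assume $k<N$. For each $i$, order $[N]\setminus\{i\}$ at random, and let $B_i\setminus\{i\}$ be the first $k-1$ elements. Let row $i$ of a matrix $A'$ indicate the first $D_i$ elements, where the $D_i\sim\mathrm{Bin}(N-1,\alpha')$ are independent. Then $A'$ has independent entries. By [BvH, Corollary 3.12 and Remark 3.13],
$$\mathbb P(\|A'-\mathbb EA'\|\ge4\sqrt k+t)\le2Ne^{-ct^2},$$
so $\mathbb E(\|A'-\mathbb EA'\|-C\sqrt k)_+\to0$. A direct calculation gives
$$\mathbb E[A'-\mathbb EA'\mid A]=\gamma(A-\mathbb EA),\qquad \gamma=1-\frac{\mathbb E|D_1-\mathbb ED_1|}{2\operatorname{Var}D_1}\ge\frac14,$$
where we used $\operatorname{Var}D_1\ge1/2$. Jensen's inequality and $\|\mathbb EA-\alpha\mathbf 1\mathbf 1^T\|\le2$ finish the proof. ∎

We use (a) in two ways. First, for every $Y\in[-L,L]^N$,
$$\Big|\sum_{i\in R_j}Y_i-\alpha\sum_iY_i\Big|\le C\sqrt k\quad\text{for all but $N/8$ loci } j. \tag{3}$$
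Second, for every set $I$ of tables and every set $U$ of loci,
$$\sum_j(|R_j\cap I|-\alpha|I|)^2\le Ck|I|,\qquad \sum_i(|B_i\cap U|-\alpha|U|)^2\le Ck|U|. \tag{4}$$

**Fresh entries.** We shall build walks $\sigma_0\subset\sigma_1\subset\cdots$ in which each step is chosen by inspecting only the entries used by the current genotype and its upper neighbours. The event that such a walk follows a given route to $\sigma$ depends only on entries $(i,\tau)$ with $|\tau\setminus\sigma|\le1$. Given this event, the free entries with $|\tau\setminus\sigma|\ge2$ are therefore still i.i.d. and independent of the rest. We call them *fresh for $\sigma$*.

## 3. The landscape seen from its maximum

We use a planting argument. Let $\mathbb P^*$ be the law of the model conditioned on $[N]$ being the global maximum. By symmetry, $\Theta$ has the law of $\Theta_0$ under $\mathbb P^*$.

For fixed $\lambda>0$, define $m$ by $\mathbb P(F([N])\ge m)=p:=\lambda2^{-N}$, and put $\mathbb P^\lambda=\mathbb P(\,\cdot\mid F([N])\ge m)$. Under $\mathbb P^\lambda$, the neighbourhoods and the non-top entries have their original law and are independent of the top entries.

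**Lemma 2.** *There is $c_0=c_0(\mu)>0$ such that $m\ge c_0N$ for large $N$. If $\mathbb P^\lambda(E_N)\to0$ for every $\lambda$, then $\mathbb P^*(E_N)\to0$. Under $\mathbb P^*$, $f(\emptyset)$ converges in law to a standard normal variable.*

*Proof.* Since $\mu$ has no atoms, its Cramér rate function tends to infinity at the upper end of the support. Hence $m/N$ converges to a point strictly between $0$ and that end. Let $M$ be the moment generating function of $\mu$, and let $\theta$ be the exponential tilt with mean $m/N$. Then $\theta$ has a finite positive limit. The Berry–Esseen theorem under the tilted law gives $e^{-\theta m}M(\theta)^N\le C\sqrt N\,p$.

Suppose $\sigma$ shares $s$ entries with $[N]$, and let $q_s$ be the $\mathbb P^\lambda$-probability that $F(\sigma)\ge m$, given the neighbourhoods. Then $q_0=p$, and
$$q_s\le C\sqrt N\,p\,e^{\theta Ls},\qquad q_s\le C\sqrt N\Big(\frac{M(\theta/2)^2}{M(\theta)}\Big)^{N-s}\le C\sqrt Ne^{-c(N-s)}.$$
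The first bound is Chernoff's bound for the unshared entries. The second is Chernoff's bound for $F(\sigma)+F([N])$.

If $\sigma$ is at distance $d$ from $[N]$, then $s$ is a sum of independent indicators with means at most $e^{-\alpha'd}$. The second bound gives $\mathbb Eq_s\le C\sqrt Ne^{-c\min(N,kd)}$. Its sum over all $\sigma$ with $1\le d\le\epsilon N$ is $o(1)$ if $\epsilon$ is small and $C_0$ is large. For $d>\epsilon N$, the first bound gives
$$\mathbb E[q_s;s\ge1]\le C\sqrt N\,p\,\big((1+Ce^{-\alpha'\epsilon N})^N-1\big)=o(p),$$
again for large $C_0$. Thus
$$\mathbb E^\lambda\,\#\{\sigma\ne[N]:F(\sigma)\ge m,\ \sigma\text{ uses a top entry}\}=o(1). \tag{5}$$
It follows that $Z=\#\{\sigma:F(\sigma)\ge m\}$ has $\mathbb EZ=\lambda$ and $\mathbb EZ^2\le\lambda^2+\lambda+o(1)$. Therefore
$$\mathbb P^*(F([N])<m)=\mathbb P(Z=0)\le1/\lambda+o(1).$$
Moreover, for any event $E$,
$$\mathbb P^*(E,\ F([N])\ge m)=\lambda\,\mathbb P^\lambda(E,\ [N]\text{ is the maximum}). \tag{6}$$
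Letting $N\to\infty$ and then $\lambda\to\infty$ proves the second assertion.

At most $N2^{N-k}$ genotypes share an entry with $\emptyset$. By (5), the $\mathbb P^\lambda$-probability that one of them has fitness at least $m$ is at most $o(1)+\lambda N2^{-k}=o(1)$. In (6) we may therefore replace "$[N]$ is the maximum" by "$[N]$ is the maximum among genotypes sharing no entry with $\emptyset$", with error $o(1)$. This last event is independent of $f(\emptyset)$. Hence
$$\mathbb P^*(f(\emptyset)\le x,\ F([N])\ge m)=\Phi(x)\,\mathbb P^*(F([N])\ge m)+o(1).$$
Let $\lambda\to\infty$. ∎

## 4. The dense regime

In this section $k\ge N/\log^3N$, and we fix neighbourhoods as in Lemma 1. The notation $\tilde O$ hides fixed powers of $\log N$, so $\alpha^{-1}$ and $w$ are $\tilde O(1)$. Define
$$\psi(x)=\frac{e^{-\kappa^2x^2/2}}{\sqrt{2\pi(1-\rho^2)}},\qquad \bar\psi(x)=\frac{\min_{|\theta|\le\log N}e^{-\theta x+\theta^2/(2\kappa^2)}}{\sqrt{2\pi(1-\rho^2)}} .$$
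Since $\kappa^2=(1-\rho)/(1+\rho)$, we have $\int_a^b\psi=\Lambda_\alpha(a,b)$. The two functions agree for $|x|\le\kappa^{-2}\log N$, and $\int|\bar\psi-\psi|=o(1)$.

### 4.1 The joint density along a path

Consider a path $\sigma_0\subset\dots\subset\sigma_n$, with some entries frozen, and put $X_t=f(\sigma_t)$. Call a time $t$ *exceptional* if $\sigma_t$ uses more than $N^{1/4}$ frozen entries. Call $J\subset\{1,\dots,n-1\}$ *admissible* if it contains at most $2w$ exceptional times and each $t\in J$ satisfies:

(i) at least $\alpha^2N/2$ free entries are used by $\sigma_t$ and by no other vertex of the path;

(ii) the frozen entries contribute $\tilde O(1)$ to $X_t$.

Both conditions hold automatically at non-exceptional times. For (i), apply Lemma 1(c) to the two loci added just before and just after time $t$.

**Lemma 3.** *If $J$ is admissible, the density $p_J$ of $(X_t)_{t\in J}$ satisfies*
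$$p_J(x)\le e^{\tilde O(N^{7/8})}\prod_{t\in J}\bar\psi(x_t).$$
*If moreover $J=\{1,\dots,n-1\}$ and $x$ is increasing with values in a fixed bounded interval, then*
$$p_J(x)\ge e^{-\tilde O(N^{7/8})}\prod_{t\in J}\psi(x_t).$$
*The bounds hold almost everywhere, uniformly over paths and frozen values.*

*Proof.* **Grouping the entries.** Each entry on the path is used during an interval of times. Let $n_I$ be the number of free entries whose interval is exactly $I$, and let $W_I$ be their sum divided by $\sqrt N$. Call $I$ *large* if $n_I\ge N^{1/4}$.

By Lemma 1(b), $\sigma_t$ and $\sigma_{t+w}$ share at most $w$ entries. So a large interval has at most $w$ elements, and there are $\tilde O(N)$ large intervals. Also, each $\sigma_t$ uses at most $2w+w^2N^{1/4}$ free entries whose interval is not large. Freeze those too. On $J$ we then have
$$X=z+\sum_{I\text{ large}}W_I\mathbf 1_I,\qquad \|z\|_\infty=\tilde O(1),\quad\|z\|_1=\tilde O(N^{3/4}),$$
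where $z$ is deterministic and the $W_I$ are independent.

The covariance matrix $\Sigma=\sum_{I\text{ large}}(n_I/N)\mathbf 1_I\mathbf 1_I^T$ has bandwidth $w$. Its eigenvalues lie in $[\alpha^2/2,2w]$, the lower bound coming from (i). Compare it with $\Gamma=(\rho^{|s-t|})_{s,t\in J}$, the covariance of a stationary Gaussian Markov chain. The eigenvalues of $\Gamma$ lie in $[\kappa^2,\kappa^{-2}]$, and $\det\Gamma\ge(1-\rho^2)^{|J|}$. If $J$ is an interval, then $\det\Gamma=(1-\rho^2)^{|J|-1}$.

By Lemma 1(c), $\Sigma_{st}-\Gamma_{st}=O(N^{-1/3})$ when $s$ is not exceptional and $|s-t|\le w$. Exceptional rows contribute $\tilde O(1)$ in total, and $\rho^w\le k^{-5}$. Hence
$$\sum_{s,t}|\Sigma_{st}-\Gamma_{st}|=\tilde O(N^{2/3}),\qquad \log\det\Sigma=\log\det\Gamma+\tilde O(N^{2/3}). \tag{7}$$
For the second estimate, differentiate $\log\det$ along the segment from $\Gamma$ to $\Sigma$. All inverses on this segment have norm $\tilde O(1)$.

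**Upper bound.** Use (1) for $|y|\le\log^6N$ and (2) otherwise. For large $I$ this gives
$$p_{n_I}(y)\le e^{\tilde O(N^{-1/8})}\varphi(y)+e^{-c\log^{12}N}\varphi_V(y),$$
where $\varphi_V$ is the centred normal density with some constant variance $V\ge1$. Expand the product of these bounds over $I$. The term in which the second summand is chosen for $I\in E$ corresponds to a Gaussian vector with covariance
$$\Sigma_E=\Sigma+(V-1)\sum_{I\in E}(n_I/N)\mathbf 1_I\mathbf 1_I^T\succeq\Sigma .$$
For any vector $\theta$, its density at $x-z$ is at most
$$\det(2\pi\Sigma)^{-1/2}\exp\big(-\theta\cdot(x-z)+\tfrac12\theta^T\Sigma_E\theta\big).$$
Let $\theta_t$ be the minimiser defining $\bar\psi(x_t)$. Then $\theta\cdot z=\tilde O(N^{3/4})$. By (7) and $w\le6\log^4N$,
$$\theta^T\Sigma_E\theta\le\kappa^{-2}\|\theta\|_2^2+\tilde O(N^{2/3})+C|E|\log^{10}N .$$
The sum over $E$ produces the factor
$$\big(e^{\tilde O(N^{-1/8})}+e^{-c\log^{12}N+C\log^{10}N}\big)^{\tilde O(N)}=e^{\tilde O(N^{7/8})}.$$
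Together with (7), this proves the upper bound.

**Lower bound.** Write $\Sigma^{-1}=(2w)^{-1}\sum_{r\ge0}(\mathrm{Id}-\Sigma/2w)^r$. The $r$th power has bandwidth $rw$, so its absolute row sums are at most $\sqrt{2rw+1}\,(1-\alpha^2/4w)^r$. Thus $\Sigma^{-1}$ has absolute row sums $\tilde O(1)$. So does the tridiagonal matrix $\Gamma^{-1}$.

Let $G_I$ be independent standard normal variables. The ratio of $p_J(x)$ to the $\mathcal N(0,\Sigma)$ density at $x-z$ is
$$\mathbb E\Big[\prod_I\frac{p_{n_I}(G_I)}{\varphi(G_I)}\ \Big|\ \sum_I\sqrt{n_I/N}\,G_I\mathbf 1_I=x-z\Big].$$
Under this conditioning, $G_I$ is Gaussian with variance at most one and mean $\sqrt{n_I/N}\,\mathbf 1_I^T\Sigma^{-1}(x-z)=\tilde O(1)$. So with conditional probability at least $1/2$, all the $G_I$ are $\tilde O(1)$. By (1), the ratio is at least $e^{-\tilde O(N^{7/8})}$.

The identity $\Sigma^{-1}-\Gamma^{-1}=\Sigma^{-1}(\Gamma-\Sigma)\Gamma^{-1}$, the row sum bounds and (7) give
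$$(x-z)^T\Sigma^{-1}(x-z)=x^T\Gamma^{-1}x+\tilde O(N^{3/4}).$$
Finally,
$$x^T\Gamma^{-1}x=\kappa^2\sum_tx_t^2+\frac{\rho}{1-\rho^2}\sum_t(x_{t+1}-x_t)^2+\frac{\rho}{1+\rho}(x_1^2+x_{n-1}^2).$$
The last two terms are $\tilde O(1)$ because $x$ is increasing and bounded. ∎

Now freeze only the entries used by $\emptyset$ and $[N]$. On any path between them, $J=\{w,\dots,N-w\}$ has no exceptional times, by Lemma 1(b). Integrating the upper bound over increasing sequences and summing over the $N!$ paths gives
$$\mathbb E\Theta_0\le e^{\tilde O(N^{7/8})}\frac{N!}{|J|!}\Big(\int_{f(\emptyset)}^{f([N])}\bar\psi\Big)^{|J|}. \tag{8}$$

### 4.2 The second moment

**Lemma 4.** *Fix reals $a<b$ and suppose $\Lambda:=\Lambda_\alpha(a,b)\ge1$. Let $\mathcal P$ be a family of at least $n!\,e^{-\tilde O(1)}$ paths of length $n\ge N/2$, with the same endpoints, the same first $w$ steps and the same last $w$ steps. Suppose that on each path $\{1,\dots,n-1\}$ is admissible, and that $\sigma_t$ uses at most $N^{1/5}$ frozen entries for $w<t<n-w$.*

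*Then, with probability at least $\exp(-N^{0.9})$, at least $\Lambda^{n-1}\exp(-N^{0.9})$ paths of $\mathcal P$ satisfy $a<X_1<\dots<X_{n-1}<b$.*

*Proof.* Put $u_t=\Lambda^{-1}\int_a^{X_t}\psi$. Call a path *good* if $0<u_1<\dots<u_{n-1}<1$ and $|u_t-t/n|\le N^{-1/3}$ for $0<t<n$. Let $Z$ count the good paths in $\mathcal P$. Uniform order statistics satisfy the second condition whp, so Lemma 3 gives
$$\mathbb EZ\ge\Lambda^{n-1}e^{-\tilde O(N^{7/8})}. \tag{9}$$

Fix $\pi=(\sigma_t)\in\mathcal P$ and freeze all its entries at values that make it good. For $\pi'=(\sigma'_t)\in\mathcal P$, call a time $t$ *shared* if $\sigma'_t=\sigma_t$, *near* if $0<|\sigma'_t\setminus\sigma_t|<w$, and *far* otherwise.

If $B_i$ meets both $\sigma'_t\setminus\sigma_t$ and $\sigma_t\setminus\sigma'_t$, then the $i$th entry of $\sigma'_t$ is used nowhere on $\pi$. At a far time, $\sigma'_t$ therefore uses at most $N^{1/5}+2w$ frozen entries. So the upper bound of Lemma 3 applies to the set of far times.

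At a near time, choose one locus from each of the two differences, and take also the loci that $\pi'$ adds just before and just after $t$. By Lemma 1(c), the tables containing these loci supply at least $\alpha^4N/2$ free entries used by $\sigma'_t$ and by no other vertex of $\pi'$. Given all remaining entries, the fitnesses at near times are thus independent, with densities $\tilde O(1)$ by (2).

Since $\psi\ge c$ on $[a,b]$, the joint density at all unshared times, for values in $[a,b]$, is at most
$$e^{\tilde O(N^{7/8})}H^{\nu}\prod\psi(x_t).$$
Here $1\le H=\tilde O(1)$ and $\nu$ is the number of near times.

The shared times cut $\pi'$ into arcs. If $\pi'$ is good, the $\ell-1$ interior values of $u$ on an arc of length $\ell$ increase within a given interval of length at most $\min(1,\ell/n+2N^{-1/3})$. The arc is one of $\ell!$ orderings of a given set of loci. Hence
$$\mathbb E[Z\mid\text{entries of }\pi]\le e^{\tilde O(N^{7/8})}\Lambda^{n-1}\sum_{r\ge1}\ \sum_{\ell_1+\dots+\ell_r=n}\ \prod_{i=1}^r\omega(\ell_i), \tag{10}$$
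where
$$\omega(\ell)=\ell\,\min(1,\ell/n+2N^{-1/3})^{\ell-1}\,\mathbb E_\ell H^\nu$$
and $\mathbb E_\ell$ averages over the orderings of one arc. We have $\omega(1)=1$ and
$$\sum_{2\le\ell\le N^{2/3}}\omega(\ell)\le\sum_{\ell\ge2}\ell\,(4HN^{-1/3})^{\ell-1}=\tilde O(N^{-1/3}).$$

For longer arcs, put $d=\lceil N^{1/4}\rceil$. If $\nu\ge qd$, there are $q$ near times at distance at least $d$ from each other and from the start of the arc. There are at most $N^{(2w+1)q}$ choices for these times and the vertices visited at them. A random ordering visits these vertices with probability at most
$$\frac{(d!)^q}{(qd)!}\le(q!)^{-d}\le(e/q)^{qd}.$$
So $\mathbb P_\ell(\nu\ge qd)\le N^{-qd/5}$ for $q\ge d$. This gives $\mathbb E_\ell H^\nu\le H^{d^2}+1$, and hence $\omega(\ell)\le e^{\tilde O(N^{1/2})}$.

At most $N^{1/3}$ arcs are longer than $N^{2/3}$. Specifying each arc of length at least two by its starting time and length, we bound the double sum in (10) by
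$$\big(1+\tilde O(N^{-1/3})\big)^N\big(N^2e^{\tilde O(N^{1/2})}\big)^{N^{1/3}+1}=e^{\tilde O(N^{5/6})}.$$
With (9), this yields $\mathbb EZ^2\le e^{\tilde O(N^{7/8})}(\mathbb EZ)^2$. The Paley–Zygmund inequality completes the proof. ∎

### 4.3 Independent trials

**Proposition 5.** *Fix reals $a<b$ and $\eta>0$, and suppose $\Lambda_\alpha(a,b)\ge1$. Freeze the entries of $\emptyset$ and $[N]$ at values with $-C\le f(\emptyset)\le a-\eta$ and $f([N])\ge b+\eta$. Then whp $\Theta_0\ge\Lambda_\alpha(a,b)^Ne^{-o(N)}$. In particular, whp $\Theta_0\ge1$.*

*Proof.* Put $h=\lfloor N^{0.95}\rfloor$, $\delta=N^{-0.97}$ and $M=\lceil\exp(N^{0.92})\rceil$.

**Step 1: two short walks.** Fix $P\subset[N]$ with $N/3\le|P|\le2N/3$. We run two walks for $h$ steps each. Below, $x$ is the current value of $f$, and each walk chooses the smallest locus that works.

- The *lower walk* starts at $\emptyset$ and adds a locus of $P$ so that the new value lies in $(x,x+\delta)$.
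- The *upper walk* starts at $[N]$ and removes a locus of $P^c$ so that the new value lies in $(x'-\delta,x')$, where $x'=\min\{x,\max(\rho x,b+\eta)\}$.

Since $h\delta\to0$, the lower walk stays in $[-C,a)$ and the upper walk stays above $b$. The upper walk ends at a value $O(1)$, since $\rho^hL\sqrt N\to0$. For both walks, the target interval lies within $O(\alpha)$ of $\rho x$.

We claim that whp neither walk gets stuck. We give the argument for the lower walk; for the upper walk, take complements. At time $t\ge w$, condition on the walk up to time $t-w$. At time $t<w$, do not condition. In either case there are at most $N^w$ possible positions $\sigma$ at time $t$. Fix one.

For $j\in P\setminus\sigma$, all but $2w$ of the entries $(i,(\sigma+j)\cap B_i)$, $i\in R_j$, are free and unaffected by the conditioning. Indeed, by Lemma 1(b), at most $w$ neighbourhoods miss the last $w$ steps (when $t\geq w$), and at most $w$ lie inside $P$. These entries are distinct for distinct $j$. Condition on all other entries.

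By (3), for at least $N/8$ loci $j\in P\setminus\sigma$, the value $f(\sigma+j)$ equals $\rho f(\sigma)+O(\sqrt\alpha)$ plus $N^{-1/2}$ times a sum of between $k/3$ and $2k$ free entries. By (1), each of these values falls in the target interval with probability at least $c\delta$, independently. So the walk gets stuck with probability at most $hN^we^{-cN\delta}=o(1)$.

**Step 2: many runs.** Let $P_1,\dots,P_M$ be independent uniform subsets of $[N]$. Run $r$ *succeeds* if $N/3\le|P_r|\le2N/3$ and both walks for $P_r$ complete $h$ steps. It then yields an added set $U_r\subset P_r$ and a removed set $V_r\subset P_r^c$. By Markov's inequality, whp at least $M/2$ runs succeed.

For a successful run, let $I_r$ be the set of tables with $|B_i\cap U_r|<\alpha h/2$ or $|B_i\cap V_r|<\alpha h/2$. By (4), $|I_r|=\tilde O(N^{0.05})$. For $s\neq r$, the set $P_s$ is independent of run $r$. By Hoeffding's inequality, the following holds except with probability $4M^2Ne^{-\alpha h/16}=o(1)$:

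(∗) For all successful $r$, all $s\ne r$ and all $i\notin I_r$, each of $B_i\cap U_r$ and $B_i\cap V_r$ has at least $\alpha h/8$ elements inside $P_s$ and at least $\alpha h/8$ outside it.

By the pigeonhole principle, there is a set $\mathcal R$ of at least $\exp(N^{0.91})$ successful runs with the same $I_r=I$.

Call an entry $(i,\tau)$ *comparable with $P$* if $\tau\subset P$ or $\tau\supset P\cap B_i$. Condition on the sets $P_r$ and freeze all entries comparable with any of them. This determines all the runs, as well as $\mathcal R$ and $I$. Then freeze all tables in $I$. The remaining entries are still i.i.d.

For $r\in\mathcal R$, define the set of entries
$$\mathcal T_r=\{(i,\tau):i\notin I,\ U_r\cap B_i\subset\tau\subset B_i\setminus V_r\}.$$
Every free entry on a path from $U_r$ to $V_r^c$ lies in $\mathcal T_r$. By (∗), an entry of $\mathcal T_r$ is frozen only if it is comparable with $P_r$ itself.

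**Step 3: families with disjoint sets of free entries.** Fix $r\in\mathcal R$ and put $n=N-2h$. We construct a family of paths from $U_r$ to $V_r^c$.

Choose the first $w$ steps one at a time from $(P_r\cup V_r)^c$, as follows. Apply (3) to the vector of those entries of $U_r$ that are still in use, with zeros elsewhere. If their sum is $y$, we can choose the next locus so that the sum of the survivors is $\rho y+O(\sqrt k)$. This sum thus remains $O(w\sqrt N)$. Choose the last $w$ steps from $P_r\setminus U_r$ in the same way, working backwards from $V_r^c$.

Consider any path with these first and last steps. At time $t\le w$, its entries with $\tau\subset P_r$ are exactly the surviving entries of $U_r$. None of them belongs to a table containing the locus just added. At time $t\ge w$, there are at most $w$ entries with $\tau\subset P_r$, by Lemma 1(b). The symmetric statements hold for entries with $\tau\supset P_r\cap B_i$. Since $|I|+2w\le N^{1/5}$, the path satisfies the hypotheses of Lemma 4.

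Now discard the paths that use an entry of $\mathcal T_s$ for some $s\in\mathcal R\setminus\{r\}$. To use such an entry in table $i$, a path must visit a genotype that contains $D_1=(U_s\cap B_i)\setminus P_r$ and misses $D_2=V_s\cap B_i\cap P_r$. As $D_1\cap U_r=\emptyset$ and $D_2\cap V_r=\emptyset$, the path must add both sets, and must add all of $D_1$ before any of $D_2$. By (∗), both sets have size at least $\alpha h/8$.

So we discard at most $n!\,MN2^{-\alpha h/8}=o((n-2w)!)$ paths. The remaining family $\mathcal P_r$ is large enough for Lemma 4.

The families $\mathcal P_r$, $r\in\mathcal R$, use disjoint sets of free entries. The conclusion of Lemma 4 therefore holds for each of them independently, with probability at least $\exp(-N^{0.9})$. Whp it holds for some $r$. Attaching the lower walk and the reversed upper walk gives accessible paths from $\emptyset$ to $[N]$. Finally, $\Lambda_\alpha(a,b)^{2h+1}\le\alpha^{-2h-1}=e^{o(N)}$, which gives the stated count. ∎

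## 5. The sparse regime

**Proposition 6.** *Let $C_0\log N\le k\le N/\log^3N$. Freeze the top entries at values $y_i$ with $\sum_iy_i\ge c_0N$. Then whp $\Theta_0\ge1$, uniformly in these values.*

For a genotype $\sigma$, write $S=\sigma^c$, $m=|S|$ and $T=\alpha m$. Let $F^\circ$ be the fitness with every top entry replaced by $0$. For $j\in S$,
$$F(\sigma+j)-F(\sigma)=\Delta_j+Q_j,$$
where
$$\Delta_j=F^\circ(\sigma+j)-F^\circ(\sigma),\qquad Q_j=\sum_{i:\,B_i\cap S=\{j\}}y_i .$$
Write $Q_j^-=\max(-Q_j,0)$ and put $m_*=\lfloor(\log k)/(10\alpha)\rfloor$. Then $m_*\to\infty$, $m_*=o(N)$ and $w\le51m_*$.

### 5.1 Near the top

**Lemma 7.** *Whp the following statements hold for all $\sigma$.*

(a) *If $m\ge m_*$, then $\sum_{j\in S}Q_j^-\le Cm\log k$.*

(b) *If $1\le m\le m_*$, then $F(\sigma+j)>F(\sigma)$ for some $j\in S$.*

*Proof.* If $m>c_0N/2L$, part (a) follows from $\sum_j|Q_j|\le LN$. Otherwise, fix $S$ and $D\subset S$. Then $\sum_{j\in D}Q_j=\sum_iy_i\chi_i$, where $\chi_i$ indicates that $B_i\cap S$ is a single element of $D$.

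The terms with $i\in S$ contribute at least $-Lm$. For $i\notin S$, the $\chi_i$ are independent with a common mean $q$, and $\sum_{i\notin S}y_i\ge c_0N/2$. For a small constant $\theta>0$,
$$\mathbb E\exp\Big(-\theta\sum_{i\notin S}y_i\chi_i\Big)\le\exp\Big(q\sum_{i\notin S}(e^{-\theta y_i}-1)\Big)\le e^{-\theta c_0qN/4}.$$
There are at most $(2eN/m)^m$ pairs $(S,D)$ with $|S|=m$. So whp all pairs satisfy
$$\sum_{j\in D}Q_j\ge c_0qN/4-Cm\log(eN/m). \tag{11}$$
Taking $D=\{j:Q_j<0\}$ proves (a).

For (b), take $D=S$. Then $q\ge\frac12Te^{-2T}$, so $qN\ge\frac12kme^{-2T}$. Given the neighbourhoods, $\sum_{j\in S}\Delta_j$ is a linear combination of free entries. By (4), its squared coefficients sum to at most $2\sum_i|B_i\cap S|^2\le Ckm(1+T)$. Hoeffding's inequality and a union bound show that whp, for all $S$,
$$\Big|\sum_{j\in S}\Delta_j\Big|\le Cm\sqrt{k(1+T)\log(eN/m)}. \tag{12}$$

If $T\le1$, the positive term in (11) is at least $ckm$. The error in (11) and the bound (12) total $O(m\sqrt{k\log N})$, which is smaller when $C_0$ is large. If $1<T\le(\log k)/10$, the positive term is at least $cmk^{0.8}$, and the errors total $O(m\sqrt k\log k)$. In both cases $\sum_{j\in S}(\Delta_j+Q_j)>0$. ∎

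### 5.2 Proof of Proposition 6

By Lemma 7(b), it suffices to reach $m=m_*$ by an accessible path from $\emptyset$. Fix neighbourhoods satisfying Lemmas 1 and 7(a). Choose $C_1$ so that, whenever $m\ge m_*$, at most $m/8$ loci $j\in S$ have $Q_j^->C_1\log k$.

For $m>m_*$, put
$$u=\lceil\alpha^{-1}T^{-1/2}\rceil,\qquad v=\lceil\alpha^{-1}\rceil,\qquad\varepsilon=\alpha u .$$
Uniformly in $m>m_*$, we have $T\to\infty$ and $T^{-1/2}\le\varepsilon\to0$. Also $u\le v=o(m)$, $u+v\le w$ and $\varepsilon k\ge\sqrt k$.

Start at $\emptyset$. At time $t=N-m$, add the smallest $j\in S$ such that
$$Q_j^-\le C_1\log k\quad\text{and}\quad0<\Delta_j-Q_j^-<\delta_m, \tag{13}$$
where
$$\delta_m=\begin{cases}\sqrt k/\log^2k,&t<2w,\\[2pt] C_2\sqrt k\,(u/m)\log(em/u),&t\ge2w.\end{cases}$$
The constant $C_2$ is chosen at the end. Every such step increases $F$. We show that whp the walk does not get stuck while $m>m_*$.

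**The value of $F^\circ$ stays small.** Since $u/m\le\max(1/m,2T^{-3/2})$,
$$\sum_{m>m_*}\delta_m\le C\sqrt k\Big(\frac{w}{\log^2k}+\log^2N+\sum_{m>m_*}T^{-3/2}\log T\Big)=o(\sqrt k/\alpha).$$
Each top entry appears in the $Q_j$ of at most one step. By Lemma 1(b), at most $w$ top entries appear in the steps with $m>w$. Together with (13), this bounds the sum of the $Q_j^-$ along the walk by $Lw+C_1w\log k=o(\sqrt k/\alpha)$.

Finally, $F^\circ(\emptyset)$ has standard deviation $\sqrt N=o(\sqrt k/\alpha)$. So whp, for as long as the walk runs,
$$\alpha|F^\circ(\sigma)|\le\sqrt k. \tag{14}$$

Call table $i$ *thin* if $|B_i\cap S|\le1$. By (4), there are $O(N/T)$ thin tables. Only in a thin table can $\sigma+j$ use a top entry.

**Times $t<2w$.** Fix $\sigma$ and condition on its entries, assuming (14). All but $o(N)$ loci of $S$ lie in no thin table. By (3), for at least $N/2$ of these loci, the entries of $\sigma$ in $R_j$ sum to $O(\sqrt k)$. By (1), each such locus satisfies (13) with probability at least $c/\log^2k$, independently. There are at most $k^{2w}=\exp(O(Nk^{-1}\log^2k))$ choices of $\sigma$. A union bound shows that whp the walk survives these times.

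**Times $t\ge2w$.** A *history* is a chain $\sigma^0\subset\sigma^1\subset\sigma^2\subset\sigma$ of sets of sizes $t-2w$, $t-u-v$, $t-u$ and $t$. For a history, let

- $I_2$ be the set of non-thin tables whose neighbourhood meets $\sigma\setminus\sigma^2$;
- $I_1$ be the set of other non-thin tables whose neighbourhood meets $\sigma^2\setminus\sigma^1$.

Any set $U$ of at most $v$ loci meets between $ck|U|$ and $2k|U|$ neighbourhoods. The lower bound follows from Cauchy–Schwarz, because $\sum_i|B_i\cap U|\ge k|U|/2$ and, by (4), $\sum_i|B_i\cap U|^2\le Ck|U|$. Hence $|I_2|\asymp\varepsilon N$ and $|I_1|\asymp N$.

Call $j\in S$ *regular* if $Q_j^-\le C_1\log k$ and $|R_j\cap I_r|$ is within a factor $2$ of $\alpha|I_r|$ for $r=1,2$. By (4), the latter condition fails for $O(1/(\alpha\varepsilon))=O(m/\sqrt T)$ loci. So at least $3m/4$ loci are regular.

Decompose
$$\Delta_j-Q_j^-=\xi^0_j+\xi^1_j+\xi^2_j,\qquad \xi^r_j=\sum_{i\in R_j\cap I_r}g_i((\sigma+j)\cap B_i)\quad(r=1,2).$$
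The entries in the sums $\xi^1_j$ and $\xi^2_j$, $j\in S$, are free and all distinct, and none of them appears in any $\xi^0_{j'}$. Those in $\xi^r_j$ are fresh for $\sigma^r$. We control the three terms in turn for the history that the walk follows.

**Step 1.** *Except with probability $e^{-m}$, if (14) holds then at least $m/2$ regular loci have $|\xi_j^0|\le C\sqrt k$.*

Let $Y_i$ and $Y_i^j$ be the $i$th entries of $\sigma$ and $\sigma+j$, with top entries replaced by $0$. Put
$$\zeta_j:=\xi_j^0+Q_j^-+\alpha F^\circ(\sigma)=\sum_{i\in R_j\setminus(I_1\cup I_2)}Y_i^j-\sum_i(A_{ij}-\alpha)Y_i .$$
By Markov's inequality, it suffices to prove $\sum_{j\in S}|\zeta_j|\le Cm\sqrt k$.

Condition on the walk up to $\sigma^0$. Fix the rest of the history and signs $s_j=\pm1$, $j\in S$. There are at most $4^{m+2w}2^m\le C^m$ choices.

Let $I_0$ be the set of tables with $|B_i\cap(\sigma\setminus\sigma^0)|\le1$. Applying Lemma 1(b) to two halves of $\sigma\setminus\sigma^0$ gives $|I_0|\le2w$. By Lemma 1(a), these tables contribute at most
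$$C\big(\alpha wm+\sqrt{kwm}\big)=O(m\sqrt k)$$
to $\sum_js_j\zeta_j$. The other tables contribute a linear combination of entries that are fresh for $\sigma^0$. By Lemma 1(a), its squared coefficients sum to at most $Ckm$. Hoeffding's inequality bounds the probability that it exceeds $C'm\sqrt k$ by $e^{-cC'^2m}$. For large $C'$, a union bound proves the claim.

**Step 2.** *Except with probability $e^{-cm^{3/4}}$, if the conclusion of Step 1 holds then at least $c\sqrt\varepsilon\,m$ regular loci have $|\xi_j^0+\xi_j^1|\le\sqrt{\varepsilon k}$.*

Condition on the walk up to $\sigma^1$. There are at most
$$\binom{2m}{v}\binom{2m}{u}\le\exp(CmT^{-1}\log T)$$
choices of $(\sigma^2,\sigma)$. Fix one, and condition on all entries outside the sums $\xi_j^1$.

For regular $j$, the sum $\xi^1_j$ has $\asymp k$ terms. By (1), each locus from Step 1 has the required property with probability at least $c\sqrt\varepsilon$, independently. By Chernoff's inequality, the failure probability is at most $e^{-c\sqrt\varepsilon m}$. Since $\sqrt\varepsilon\,m\ge mT^{-1/4}\ge m^{3/4}$ and $T\to\infty$, a union bound proves the claim.

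**Step 3.** *Except with probability $m^{-2}$, if the conclusion of Step 2 holds then some locus satisfies (13).*

Condition on the walk up to $\sigma^2$. Fix one of the at most $(2em/u)^u$ choices of $\sigma$, and condition on all entries outside the sums $\xi_j^2$.

For regular $j$, the sum $\xi^2_j$ has $\asymp\varepsilon k$ terms. Also $\delta_m\le\sqrt{\varepsilon k}$ for large $N$, since $u/m=\varepsilon/T$. By (1), each locus from Step 2 satisfies (13) with probability at least $c\delta_m/\sqrt{\varepsilon k}$, independently. The total failure probability is at most
$$(2em/u)^u\exp\big(-cC_2u\log(em/u)\big).$$
Here $c$ does not depend on $C_2$, so this is at most $m^{-2}$ when $C_2$ is large.

Summed over $m>m_*$, the three error probabilities give $o(1)$. This proves Proposition 6. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** For neighbourhoods as in Lemma 1, (8) gives
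$$\mathbb E\Theta_0\le(\Lambda_{\alpha_\infty}(a,b)+o(1))^N.$$
Markov's inequality proves the first assertion and the upper bound in the second. For the lower bound, apply Proposition 5 to an interval $[a',b']\subset(a,b)$ for which $\Lambda_{\alpha_\infty}(a',b')$ exceeds $1$ and is arbitrarily close to $\Lambda_{\alpha_\infty}(a,b)$. ∎

**Proof of Theorem 1.** Under $\mathbb P^\lambda$ we have $f([N])\ge c_0\sqrt N$, and $f(\emptyset)$ is asymptotically standard normal.

Suppose first that $\alpha_\infty=0$. Along a subsequence with $k\le N/\log^3N$, Proposition 6 gives $\mathbb P^\lambda(\Theta_0\ge1)\to1$. Along a subsequence with $k\ge N/\log^3N$, note that $\Lambda_\alpha(x+1,x+2)\to\infty$ for each fixed $x$. Proposition 5 therefore applies on the event $|f(\emptyset)|\le x$, and letting $x\to\infty$ gives the same conclusion. Lemma 2 transfers it to $\mathbb P^*$.

Suppose now that $\alpha_\infty>0$. Put
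$$\chi(x)=\Lambda_{\alpha_\infty}(x,\infty)\,\mathbf 1\{\Lambda_{\alpha_\infty}(x,\infty)>1\}.$$
The equation $\Lambda_{\alpha_\infty}(x,\infty)=1$ has at most one solution. So Theorem 2 shows that $\Theta_0^{1/N}-\chi(f(\emptyset))\to0$ in $\mathbb P^\lambda$-probability. By Lemma 2, the same holds under $\mathbb P^*$, and $\Theta^{1/N}$ converges in law to $\chi(G)$.

Both variables take values in $\{0\}\cup[1,\infty)$. Hence
$$\mathbb P(\Theta\ge1)\to\mathbb P\big(1-\Phi(\kappa_{\alpha_\infty}G)>\alpha_\infty\big)=\mathcal A(\alpha_\infty).\qquad∎$$

## References

[BvH] A. S. Bandeira, R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016), 2479–2506.

[BBS1] J. Berestycki, É. Brunet, Z. Shi, The number of accessible paths in the hypercube, *Bernoulli* 22 (2016), 653–680.

[BBS2] J. Berestycki, É. Brunet, Z. Shi, Accessibility percolation with backsteps, arXiv:1401.6894.

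[CT] W.-K. Chen, S. Tang, On the fitness landscape in the NK model, arXiv:2508.12464.

[FP] J. A. Fill, R. Pemantle, Percolation, first-passage percolation and covering times for Richardson's model on the n-cube, *Ann. Appl. Probab.* 3 (1993), 593–629.

[FKVK] J. Franke, A. Klözer, J. A. G. M. de Visser, J. Krug, Evolutionary accessibility of mutational pathways, *PLoS Comput. Biol.* 7 (2011), e1002134.

[FK] J. Franke, J. Krug, Evolutionary accessibility in tunably rugged fitness landscapes, arXiv:1203.4948.

[HM] P. Hegarty, A. Martinsson, On the existence of accessible paths in various models of fitness landscapes, *Ann. Appl. Probab.* 24 (2014), 1375–1395.

[HSFK] S. Hwang, B. Schmiegelt, L. Ferretti, J. Krug, Universality classes of interaction structures for NK fitness landscapes, arXiv:1708.06556.

[KW] S. A. Kauffman, E. D. Weinberger, The NK model of rugged fitness landscapes and its application to maturation of the immune response, *J. Theor. Biol.* 141 (1989), 211–245.

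[Li] L. Li, Phase transition for accessibility percolation on hypercubes, arXiv:1502.07642.

[Ma] A. Martinsson, Accessibility percolation and first-passage site percolation on the unoriented binary hypercube, arXiv:1501.02206.

[Ri] W. Richter, Local limit theorems for large deviations, *Theory Probab. Appl.* 2 (1957), 206–220.

[SK1] B. Schmiegelt, J. Krug, Evolutionary accessibility of modular fitness landscapes, arXiv:1306.1938.

[SK2] B. Schmiegelt, J. Krug, Accessibility percolation on Cartesian power graphs, arXiv:1912.07925.

[SBKD] M. Srivastava, C. Bank, J. Krug, S. G. Das, Evolution as fitness landscape navigation: concepts, measures, and emerging questions, arXiv:2604.17036.
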